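\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\PPE}{{\PP(\cE)}}
\newcommand{\La}{{\textstyle\bigwedge}}
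\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Betti Tables of General $k$-gonal Curves via Chord Surfaces
and Relative Canonical Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a general $k$-gonal canonical curve $C\subset\PP^{g-1}$ we compare the
linear syzygies of $C$ with those of the scroll $X$ defined by the pencil.
We show that $K_{p,1}(C)=K_{p,1}(X)$ for all $p\ge(2g-4)/3$, which determines
the first and the last third of the Betti table of $C$. For all $g\ge 2k+1$
we prove the same equality for the last two nonzero groups of the linear
strand; the last one is a theorem of Farkas and Kemeny. In the opposite
direction, the relative canonical resolution yields additional syzygies in the
middle of the resolution for all $k\ge10$ and all odd $g\ge2k+3$. When $k$ and
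$g/k$ are large, additional syzygies persist up to $p=(4-2\sqrt3-o(1))g$.
\end{abstract}

\section{Introduction}

Let $C\subset\PP^{g-1}$ be a general $k$-gonal canonical curve over $\CC$,
where $k\ge3$ and $g\ge 2k-1$. The divisors of its pencil of degree $k$ span
the rulings of a rational normal scroll $X$ of degree $g-k+1$. We are
interested in the graded Betti numbers $b_{p,q}(C)=\dim K_{p,q}(C)$. Every
linear syzygy of $X$ is a linear syzygy of $C$, and $X$ is resolved by an
Eagon--Northcott complex. Hence
\begin{equation}\label{ineq}
b_{p,1}(C)\ \ge\ b_{p,1}(X)=p\binom{g-k+1}{p+1}.
\end{equation}

Schreyer \cite{Sch86} introduced the \emph{relative canonical resolution}, a
resolution of $C$ on the scroll, in order to compute the numbers $b_{p,q}(C)$.
This succeeds completely for $k\le4$. For larger $k$ there are two
difficulties. The bundles in the relative canonical resolution need not be
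balanced, as Bopp and Hoff showed for pencils of degree $6$ in genus $9$
\cite{BH17}. Moreover, the mapping cone which leads from the scroll to
$\PP^{g-1}$ is in general far from minimal.

The length of the linear strand is known: $b_{p,1}(C)=0$ exactly for $p>g-k$.
This is Green's conjecture for general $k$-gonal curves, due to Teixidor i
Bigas \cite{Tei02} and Voisin \cite{Voi02,Voi05} (see also \cite{Apr05}).
Farkas and Kemeny \cite{FK19} proved that \eqref{ineq} is an equality for
$p=g-k$, as conjectured by Schreyer. Earlier cases are contained in
\cite{Sch89,HR98}. It was originally expected that equality holds for all
$p\ge(g-1)/2$ (see \cite[Introduction]{FK19}), but Bopp \cite{Bop15} disproved
this for $k=5$. For embeddings of large degree the last linear Betti number
was found in \cite{Kem20}, and the whole table of a curve which is general in
moduli in \cite{LLP26}. Those results do not apply to the canonical embedding.

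Our main theorem gives equality in a range which is linear in $g$ and does not
depend on $k$.

\begin{mtheorem}[see Theorem \ref{mainthm}]
If $p\ge(2g-4)/3$, then $K_{p,1}(C)=K_{p,1}(X)$. In particular
$b_{p,1}(C)=p\binom{g-k+1}{p+1}$.
\end{mtheorem}

By duality this gives closed formulas for both outer thirds of the Betti table
(Corollary \ref{table}). For $p=g-k+1$ it is exactly the theorem of
\cite{Tei02}, which has the hypothesis $g\ge3k-7$.

The idea is as follows. Let $\zeta$ be a primitive $k$-th root of unity, and
join the points $x$ and $\zeta x$ of a rational normal curve in $\PP^g$. These
chords sweep out a surface $T$, whose general hyperplane section is a nodal
limit of $k$-gonal canonical curves. The surface is a one-parameter family of
$k$-gons. We show that if the quadrics in a sufficiently long linear syzygy
contain two sides of a moving triangle, then they contain the third side. They
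therefore contain all diagonals of the $k$-gons, and hence the scroll.

The surface $T$ is a multiplicative version of the tangent developable, which
O'Grady and Buchweitz--Schreyer proposed as a degenerate $K3$ surface (see
\cite{EL19}). Aprodu, Farkas, Papadima, Raicu and Weyman
\cite{AFPRW19,AFPRW22} computed the syzygies of the tangent developable by
means of Hermite reciprocity, Koszul modules and Bott's theorem. The effect of
roots of unity on the syzygies of degenerate $K3$ surfaces was observed by
Eisenbud and Schreyer \cite{ES18} for unions of two scrolls. Adapting the
method of \cite{AFPRW19} to $T$, where an excess intersection appears, we
obtain a short new proof of the theorem of Farkas and Kemeny together with the
next Betti number.

\begin{mtheorem}[see Theorem \ref{lasttwo}]
We have $b_{g-k,1}(C)=g-k$. If $g\ge2k+1$, then also
\[
b_{g-k-1,1}(C)=(g-k-1)(g-k+1).
\]
\end{mtheorem}

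This cannot be extended to the last three Betti numbers for all $g\ge 2k+3$.
In fact the failure found by Bopp is the rule for large $k$. We deduce this
from the relative canonical resolution, using only the ranks and degrees of
its bundles.

\begin{mtheorem}[see Theorems \ref{oddgenus} and \ref{linearrange}]
The inequality \eqref{ineq} is strict in the following cases.
\begin{enumerate}
\item[(a)] $p=(g-1)/2$, where $k\ge10$ and $g\ge2k+3$ is odd, or $k\ge8$ and
$g=2k+3$.
\item[(b)] $1\le p\le c_kg$, where $k\ge9$, $g\gg k$, and $c_k>1/2$ is a
constant depending on $k$.
\item[(c)] $1\le p\le cg$, where $c<4-2\sqrt3=0.535\ldots$ is fixed and both
$k$ and $g/k$ are sufficiently large.
\end{enumerate}
\end{mtheorem}

In particular, for $k\ge10$ and $g$ odd the original expectation holds if and
only if $g=2k-1$ or $g=2k+1$.

\begin{remark}
We do not determine the whole Betti table. Let $\tau(g,k)$ be the smallest
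$p\ge 1$ for which \eqref{ineq} is an equality. For $k,\,g/k\to\infty$ our
results give
\[
4-2\sqrt3-o(1)\ \le\ \tau(g,k)/g\ \le\ 2/3,
\]
and we do not know whether either constant is optimal. For $k>(g+4)/3$ the
main theorem only concerns groups which vanish.
\end{remark}

Section \ref{prelim} collects what we need about linear syzygies and relative
canonical resolutions. The main theorem is proved in Section \ref{chords}, and
the last two Betti numbers are computed in Section \ref{grass}. The additional
syzygies are constructed in Section \ref{extra}.

\section{Preliminaries}\label{prelim}

In this section we fix notation and state the standard results used later.
Throughout, $k\ge3$, $g\ge2k-1$ and $f=g-k+1$.

\subsection{Linear syzygies}

Let $V$ be a finite-dimensional vector space and $S=\Sym V$. For a
nondegenerate variety $Y\subset\operatorname{Proj}S$ with ideal $I_Y$ we put
$K_{p,q}(Y)=\Tor^S_p(S/I_Y,\CC)_{p+q}$. For $p\ge1$ the Koszul complex of
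$I_Y$ gives
\begin{equation}\label{kernel}
K_{p,1}(Y)=\ker\Big(\delta:\La^{p-1}V\otimes(I_Y)_2\to
\La^{p-2}V\otimes S_3\Big).
\end{equation}
The same formula holds for every homogeneous ideal which is zero in degrees
$\le1$. Thus the linear strand depends only on the quadrics in the ideal. If
$Y\subset Y'$, then $K_{p,1}(Y')$ consists of those $s\in K_{p,1}(Y)$ all of
whose quadrics vanish on $Y'$. A rational normal scroll of degree $n$ has
$b_{p,1}=p\binom n{p+1}$, and $b_{p,q}=0$ for $q\ge2$.

For $Q\in S_2$ and $\xi,\eta\in V^*$ let
$Q(\xi,\eta)=Q(\xi+\eta)-Q(\xi)-Q(\eta)$ be the polar form. Applying this to
the second factor of $s\in\La^{p-1}V\otimes S_2$ we get
$s(\xi,\eta)\in\La^{p-1}V$. Contraction with $\xi$ is denoted by $\iota_\xi$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] For $s\in K_{p,1}(Y)$ and $\xi,\eta,\theta\in V^*$ we have
\[
\iota_\xi s(\eta,\theta)+\iota_\eta s(\xi,\theta)+\iota_\theta s(\xi,\eta)=0.
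\]
\item[(b)] If $Y\subset Y'$ and $K_{p,1}(Y)=K_{p,1}(Y')$ for some $p\ge1$, then
$K_{p+1,1}(Y)=K_{p+1,1}(Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the full polarization of the cubic equation $\delta s=0$. For (b)
let $s\in K_{p+1,1}(Y)$. Contractions anticommute with $\delta$, so
$\iota_\xi s\in K_{p,1}(Y)=K_{p,1}(Y')$ for all $\xi$. Hence all quadrics of
$s$ vanish on $Y'$.
\end{proof}

For a stable curve $C$ of genus $g$ we define $b_{p,1}(C)$ as the dimension of
the homology of
\[
\La^{p+1}H^0(\omega_C)\to\La^pH^0(\omega_C)\otimes H^0(\omega_C)\to
\La^{p-1}H^0(\omega_C)\otimes H^0(\omega_C^2).
\]
This homology is given by \eqref{kernel}, with the kernel of
$\Sym^2H^0(\omega_C)\to H^0(\omega_C^2)$ as the space of quadrics. The three
terms form vector bundles in families, so $b_{p,1}$ is upper semicontinuous.

The coordinate ring of a smooth canonical curve is Gorenstein with $h$-vector
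$(1,g-2,g-2,1)$. Therefore, for $1\le p\le g-2$,
\begin{equation}\label{duality}
\begin{gathered}
b_{p-1,2}=b_{g-1-p,1},\\
b_{p,1}-b_{p-1,2}=\Delta_p:=p\binom{g-2}{p+1}-(g-1-p)\binom{g-2}{p-2}.
\end{gathered}
\end{equation}

\subsection{Relative canonical resolutions}

The curves of genus $g$ with a $g^1_k$ form an irreducible subvariety of
$\mathcal M_g$. Its general member has a unique $g^1_k$, which is complete and
base point free \cite{AC81}. The associated scroll $X$ is the image of a
projective bundle $\pi:\PPE\to\PP^1$, where $\cE$ is globally generated of
rank $k-1$ and degree $f$. The homogeneous coordinate ring of $X$ is
$\bigoplus_qH^0(\Sym^q\cE)$ (see \cite[\S\S1--2]{Sch86}). For the general
$k$-gonal curve $\cE$ is balanced by \cite{Bal89}, that is, the degrees of its
summands differ by at most one. Let $H$ be the hyperplane class on $\PPE$.

\begin{theorem}[{\cite[Corollary 4.4]{Sch86},
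\cite[Proposition 2.9]{BH15}}]\label{rcr}
For $k\ge4$ the ideal sheaf $\cI$ of $C\subset\PPE$ has a resolution
\begin{multline*}
0\to\pi^*N_{k-2}(-kH)\to\pi^*N_{k-3}(-(k-2)H)\to\cdots\\
\cdots\to\pi^*N_2(-3H)\to\pi^*N_1(-2H)\to\cI\to0
\end{multline*}
with vector bundles $N_i$ on $\PP^1$. For $1\le i\le k-3$ the rank and the
slope of $N_i$ are
\[
\beta_i=\frac{i(k-2-i)}{k-1}\binom k{i+1}
\qquad\text{and}\qquad
\mu_i=\frac{(i+1)(g-k-1)}k.
\]
\end{theorem}

\section{\texorpdfstring{The chord surface $T$ and the scroll}
{The chord surface T and the scroll}}\label{chords}

In this section we bound the Betti numbers of the general $k$-gonal curve by
those of the surface $T$ and prove the main theorem.

Let $P_n$ be the space of polynomials of degree at most $n$ in one variable
$t$, and let $V=P_g$. The evaluations $\ev_x\in V^*$ parametrize a rational
normal curve $\Gamma\subset\PP^g$. We write $Q(x,y)$, $s(x,y)$ and $\iota_x$
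for $Q(\ev_x,\ev_y)$, $s(\ev_x,\ev_y)$ and $\iota_{\ev_x}$. Fix a primitive
$k$-th root of unity $\zeta$ and set
\[
T=\overline{\bigcup_{x\in\CC^*}\langle\ev_x,\ev_{\zeta x}\rangle}
\ \subset\
Y=\overline{\bigcup_{x\in\CC^*}
\langle\ev_x,\ev_{\zeta x},\dots,\ev_{\zeta^{k-1}x}\rangle}.
\]
Both varieties are irreducible and contain $\Gamma$. The variety $Y$ is the
scroll of the pencil $\langle1,t^k\rangle$ on $\Gamma$, so its degree is
$\dim P_{g-k}=f$.

The map $Q\mapsto Q(x,y)$ identifies $\Sym^2V$ with the symmetric polynomials
of degree at most $g$ in each variable. A quadric $Q$ contains $T$ if and only
if $Q(x,x)=Q(x,\zeta x)=0$ for all $x$. Since $Q(x,y)$ is symmetric and
$\zeta\ne\pm1$, this means that
\begin{equation}\label{quadrics}
Q(x,y)=(x-y)^2(y-\zeta x)(x-\zeta y)\,Q'(x,y),
\end{equation}
where $Q'$ is symmetric of degree at most $g-4$ in each variable. In
particular $\dim(I_T)_2=\binom{g-2}2$.

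We begin with the curves cut out on $T$ by hyperplanes.

\begin{proposition}\label{nodal}
Let $a_1,\dots,a_g\in\CC^*$ have distinct $k$-th powers. Let $C_0$ be the
nodal curve of genus $g$ obtained from $\PP^1$ by identifying $a_i$ with
$\zeta^{-1}a_i$ for all $i$. Then $b_{p,1}(C_0)=b_{p,1}(T)$ for all $p\ge1$.
\end{proposition}

\begin{proof}
Put $h=\prod_i(t-a_i)\in V$. For $v\in V$ consider the differential
\[
\eta_v=\Big(\frac{v(x)}{h(x)}-\frac{v(\zeta x)}{h(\zeta x)}\Big)\frac{dx}x.
\]
It is regular at $0$ and $\infty$. It has at most simple poles at $a_i$ and
$\zeta^{-1}a_i$, with opposite residues $\pm v(a_i)/(a_ih'(a_i))$, and no
other poles. Thus $v\mapsto\eta_v$ is an isomorphism
$V/\CC h\to H^0(\omega_{C_0})$. Under this isomorphism the canonical map sends
$x$ to the point $h(\zeta x)\ev_x-h(x)\ev_{\zeta x}$ of $T$. Reduction modulo
$h$ therefore gives a map
\begin{equation}\label{restrict}
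(I_T)_2\to\ker\big(\Sym^2H^0(\omega_{C_0})\to H^0(\omega_{C_0}^2)\big).
\end{equation}
It is injective, because $T$ is irreducible and nondegenerate.

We compute the dimension of the target. The differentials $\theta_i=dx/q_i$
with
\[
q_i=(x-a_i)(x-\zeta^{-1}a_i)=x^2-(1+\zeta^{-1})a_ix+\zeta^{-1}a_i^2
\]
form a basis of $H^0(\omega_{C_0})$. Any three of the $q_i$ are linearly
independent by Vandermonde's determinant. We claim that the $3g-3$ products
\[
\theta_i^2\quad(1\le i\le g),\qquad \theta_1\theta_2,\qquad
\theta_1\theta_i,\ \theta_2\theta_i\quad(3\le i\le g)
\]
are independent. In a linear relation, the double poles show that no
$\theta_i^2$ occurs. If $c$ and $c'$ are the coefficients of
$\theta_1\theta_i$ and $\theta_2\theta_i$, then the poles at the zeros of
$q_i$ show that $q_i$ divides $cq_2+c'q_1$. Hence $c=c'=0$, and the claim
follows. So the target of \eqref{restrict} has dimension
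$\binom{g+1}2-(3g-3)=\binom{g-2}2$, and \eqref{restrict} is an isomorphism.

Finally, $h$ is a nonzerodivisor on $A=S/I_T$. Therefore the $S$-module $A$
and the $S/hS$-module $A/hA$ have the same Betti numbers. The linear strand of
$A/hA$ depends only on its quadrics, and these are the quadrics of $C_0$.
\end{proof}

\begin{corollary}\label{sandwich}
A general $k$-gonal curve $C$ of genus $g$ satisfies
\[
p\binom f{p+1}\le b_{p,1}(C)\le b_{p,1}(T)\qquad\text{for all }p\ge1.
\]
\end{corollary}

\begin{proof}
The first inequality is \eqref{ineq}. The function $x^k$ defines a finite map
$C_0\to\PP^1$ of degree $k$. Over a small disc around $a_i^k$ with coordinate
$z$, the curve $C_0$ is the disjoint union of $k-2$ sheets and the node
$w^2=z^2$. Replace each node by $w^2=z^2-\varepsilon$. For small $\varepsilon$
this double cover is still trivial near the boundary of the disc, so it glues
to the rest of $C_0$. We obtain a smoothing of $C_0$ whose other fibers are
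smooth covers of $\PP^1$ of degree $k$ and genus $g$. The second inequality
now follows from Proposition \ref{nodal}, semicontinuity and the
irreducibility of the $k$-gonal locus.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{triangle}
If $3p\ge2g-4$, then $K_{p,1}(T)=K_{p,1}(Y)$.
\end{proposition}

\begin{proof}
Let $s\in K_{p,1}(T)$. By \eqref{quadrics},
\[
\varphi_j(x)=x^{-4}\,s(x,\zeta^jx)\qquad(1\le j\le k-1)
\]
is a polynomial of degree at most $2g-8$ with values in $\La^{p-1}V$, and
$\varphi_1=0$. We prove $\varphi_j=0$ by induction on $j$.

Since $s(x,x)=0$, Lemma \ref{basic}(a) for the triple $(x,x,y)$ gives
$\iota_xs(x,y)=0$. By symmetry $\iota_ys(x,y)=0$ as well. Now let
$2\le j\le k-1$, assume $\varphi_{j-1}=0$, and apply the lemma to the triple
$(x,\zeta x,\zeta^jx)$. Both $s(x,\zeta x)$ and $s(\zeta x,\zeta^jx)$ vanish,
so $\iota_{\zeta x}s(x,\zeta^jx)=0$. For $x\ne0$ the element $\varphi_j(x)$ is
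thus annihilated by the contractions at the three distinct points
$x,\zeta x,\zeta^jx$. This means that
\[
\varphi_j(x)\in\La^{p-1}(c_x\cdot P_{g-3}),\qquad
c_x=(t-x)(t-\zeta x)(t-\zeta^jx).
\]
The polynomial $c_x$ has degree $3$ in $x$, and its homogenization in $x$ is
a nonzero polynomial in $t$ at every point of $\PP^1$. So multiplication by
$c_x$ embeds $P_{g-3}\otimes\OO_{\PP^1}(-3)$ as a subbundle of
$V\otimes\OO_{\PP^1}$. It follows that $\varphi_j$ is a global section of
\[
\La^{p-1}P_{g-3}\otimes\OO_{\PP^1}\big(2g-8-3(p-1)\big).
\]
The degree $2g-5-3p$ is negative, and hence $\varphi_j=0$.

We have shown that $s(\zeta^ix,\zeta^jx)=0$ for all $i$, $j$ and $x$. All
quadrics of $s$ therefore vanish on the span of
$\ev_x,\dots,\ev_{\zeta^{k-1}x}$, that is, on $Y$.
\end{proof}

\begin{theorem}\label{mainthm}
Let $C$ be a general $k$-gonal curve of genus $g$ with scroll $X$, and let
$p\ge(2g-4)/3$. Then $K_{p,1}(C)=K_{p,1}(X)$, and so
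$b_{p,1}(C)=p\binom{g-k+1}{p+1}$.
\end{theorem}

\begin{proof}
By Proposition \ref{triangle} we have
$b_{p,1}(T)=b_{p,1}(Y)=p\binom f{p+1}$. By Corollary \ref{sandwich} the two
sides of the inclusion $K_{p,1}(X)\subset K_{p,1}(C)$ have the same dimension.
\end{proof}

\section{The last two linear Betti numbers}\label{grass}

In this section we describe the syzygies of $T$ on a Grassmannian and compute
$b_{g-k,1}$ and $b_{g-k-1,1}$. Lemmas \ref{module} and \ref{bott} are modelled
on the treatment of the tangent developable in \cite{AFPRW19,AFPRW22}. The
difference is that the section $w$ below has zeros.

Let $2\le p\le g-2$ and $d=g-p$. Let $\GG$ be the Grassmannian of pencils
$\langle u,v\rangle\subset P_d$, which has dimension $2d-2$. We denote by
$\cQ$ the dual of the tautological subbundle and put
\[
\OO_\GG(1)=\det\cQ,\qquad\cV=\Sym^{p-1}\cQ\otimes\OO_\GG(1).
\]
For polynomials $u,v$ we define
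\[
w(u,v)=\frac{u(x)v(\zeta x)-u(\zeta x)v(x)}x.
\]
If $u,v\in P_d$, this is a polynomial in $x$ of degree at most $2d-2$. Thus $w$
is a section of $P_{2d-2}\otimes\OO_\GG(1)$. Let $\cK_\bullet$ be its Koszul
complex tensored with $\cV$, so that
\[
\cK_i=\La^iP_{2d-2}^*\otimes\cV(-i)\qquad(0\le i\le2d-1).
\]

\begin{lemma}\label{module}
There is an isomorphism
$K_{p,1}(T)^*\cong\coker\big(H^0(\cK_1)\to H^0(\cK_0)\big)$.
\end{lemma}

\begin{proof}
For $u,v\in P_d$ consider the matrix of linear forms
\[
\begin{pmatrix}u&ut&\cdots&ut^p\\ v&vt&\cdots&vt^p\end{pmatrix}.
\]
Its minors $Q_{ij}\in\Sym^2V$ vanish on $\Gamma$, and they satisfy the
Eagon--Northcott syzygy
\[
\sigma(u,v)=\sum_{0\le i<j\le p}(-1)^{i+j}
\Big(\bigwedge_{l\ne i,j}ut^l\Big)\otimes Q_{ij}\ \in K_{p,1}(\Gamma).
\]
We have $Q_{ij}(x,y)=\big(u(x)v(y)-u(y)v(x)\big)(x^iy^j-x^jy^i)$. Fix $x\ne y$
and let $c=(t-x)(t-y)$. Then
\[
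\sum_{i<j}(-1)^{i+j}(x^iy^j-x^jy^i)\bigwedge_{l\ne i,j}t^l
=\pm\,\iota_x\iota_y(1\wedge t\wedge\dots\wedge t^p)
\]
is a generator of the line $\La^{p-1}(cP_{p-2})$. Hence, up to a nonzero
factor which is independent of $u$ and $v$,
\begin{equation}\label{evalsigma}
\sigma(u,v)(x,y)=\big(u(x)v(y)-u(y)v(x)\big)\cdot
cu\wedge cut\wedge\dots\wedge cut^{p-2}.
\end{equation}

As functions of $u=\sum u_it^i$, the coordinates of the last wedge product
span the same space as the maximal minors of the multiplication map
$u:P_{p-2}\to P_{g-2}$. These minors form a basis of $\Sym^{p-1}P_d^*$, which
is a form of Hermite reciprocity. Indeed, give $u_i$ the weight $i^2$. The
minor with rows $m_0<\dots<m_{p-2}$ then has $\prod_lu_{m_l-l}$ as its only
term of lowest weight, and each monomial of degree $p-1$ arises exactly once
in this way.

Now send $\lambda\in K_{p,1}(\Gamma)^*$ to the polynomial
$\Theta(\lambda)=\lambda(\sigma(u,v))$ in $(u,v)$. The space
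$K_{p,1}(\Gamma)^*$ is spanned by the coordinates of the maps
$s\mapsto s(x,y)$ with $x\ne y$. By \eqref{evalsigma}, the image of $\Theta$
is therefore spanned by all products $F(u)\,\ell(u\wedge v)$ with
$F\in\Sym^{p-1}P_d^*$ and $\ell\in\La^2P_d^*$. Regarded on the flag variety of
pairs $\langle u\rangle\subset\langle u,v\rangle$, these products are sections
of a line bundle whose direct image on $\GG$ is $\cV$. They span $H^0(\cV)$,
since this is the irreducible representation $\mathbb S_{(p,1)}P_d^*$. Its
dimension is $p\binom{d+p}{p+1}=p\binom g{p+1}=b_{p,1}(\Gamma)$. Thus
$\Theta$ is an isomorphism onto $H^0(\cV)=H^0(\cK_0)$.

The subspace $K_{p,1}(T)\subset K_{p,1}(\Gamma)$ is defined by the equations
$s(x,\zeta x)=0$ for $x\in\CC^*$. By \eqref{evalsigma}, $\Theta$ maps its
annihilator onto the span of the products $F(u)\cdot w(u,v)(x)$. This span is
the image of $H^0(\cK_1)$.
\end{proof}

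\begin{lemma}\label{bott}
If $2p\ge g-1$, then $K_{p,1}(T)^*\cong\HH^0(\GG,\cK_\bullet)$, where $\cK_i$
is placed in cohomological degree $-i$.
\end{lemma}

\begin{proof}
We apply Bott's theorem \cite[Corollary 4.1.9]{Wey03} to
$\cV(-i)=\mathbb S_{(p-i,1-i)}\cQ$. It says that this bundle is acyclic if the
sequence
\[
(p+d-i,\ d-i,\ d-2,\ d-3,\ \dots,\ 0)
\]
has a repeated entry. Otherwise there is cohomology only in the degree given
by the number of inversions.

For $i=0,1$ there is only $H^0$. For $2\le i\le d$ the second entry is
repeated. For $d+1\le i\le2d-1$ the second entry is negative, and the first is
nonnegative because $p\ge d-1$. So there is at most cohomology in degree
$d-1$, and it lies in total degree $d-1-i\le-2$. Hence the only terms of total
degree $-1$ or $0$ in the hypercohomology spectral sequence are $H^0(\cK_1)$
and $H^0(\cK_0)$, and there are no terms of positive total degree. We conclude
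by Lemma \ref{module}.
\end{proof}

It remains to understand the zero scheme $Z\subset\GG$ of $w$.

\begin{lemma}\label{zeros}
Let $d=k+e$ with $e\in\{0,1\}$.
\begin{enumerate}
\item[(a)] The scheme $Z$ is smooth and isomorphic to $\PP^e$. Its points are
the pencils $\langle m,t^km\rangle$ with $0\ne m\in P_e$.
\item[(b)] Let $e=1$, and let $\cN$ be the cokernel of
$dw:T_\GG|_Z\to P_{2k}\otimes\OO_\GG(1)|_Z$. Then $\cN$ is a vector bundle of
rank $2$, and there is an injective map of sheaves
$\cN\to\OO_{\PP^1}(k)^{\oplus2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $w(u,v)=0$ if and only if $v/u\in\CC(t^k)$. The function $v/u$ is
nonconstant of degree at most $d<2k$. After a change of basis of the pencil it
is therefore equal to $t^k$. This describes the points of $Z$. They form a
single point for $e=0$ and a smooth conic for $e=1$.

A tangent vector to $\GG$ at $\langle m,t^km\rangle$ is a pair
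$(\dot u,\dot v)$ of elements of $P_d$, each taken modulo the pencil. Its
image under $dw$ is
\[
w(m,\dot v)+w(\dot u,t^km)=w(m,z),\qquad\text{where }
z=\dot v-t^k\dot u\in P_{2k+e}.
\]
Suppose that this is zero. Then $z/m\in\CC(t^k)$. The number of poles of such
a function in $\CC$, counted with multiplicity, is divisible by $k$. Since
$\deg m\le1$ there are none, and so $z=m\,(c_0+c_1t^k+c_2t^{2k})$. Changing
$\dot u$ and $\dot v$ by elements of the pencil we may assume $z=0$. Then
$\dot v=t^k\dot u$ and $\dot u\in P_e$, so the vector is tangent to
$Z_{\mathrm{red}}$. Hence $Z$ is smooth.

(b) By (a), $\cN$ is locally free of rank $(2d-1)-(2d-3)=2$. On $Z\cong\PP^1$
we have $\cQ|_Z=\OO_{\PP^1}(1)^{\oplus2}$ and
$\OO_\GG(1)|_Z=\OO_{\PP^1}(2)$. To $\psi\in P_{2k}$ we assign the coefficients
of $x^k$ and $x^{2k}$ in
\begin{equation}\label{trace}
x\,\psi(x)\prod_{l=2}^{k-1}m(\zeta^lx).
\end{equation}
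They are forms of degree $k-2$ in $m$, so we obtain a map
$P_{2k}\otimes\OO_{\PP^1}(2)\to\OO_{\PP^1}(k)^{\oplus2}$. It is surjective at
the point $m=1$. For $\psi=w(m,z)$ the polynomial \eqref{trace} equals
\[
G(\zeta x)-G(x),\qquad\text{where }G(x)=z(x)\prod_{l=1}^{k-1}m(\zeta^lx),
\]
and both coefficients vanish. The map therefore factors through $\cN$. The
induced map is generically an isomorphism between bundles of rank $2$, hence
injective.
\end{proof}

\begin{theorem}\label{lasttwo}
Let $C$ be a general $k$-gonal curve of genus $g\ge2k-1$. Then
$b_{g-k,1}(C)=g-k$. If $g\ge2k+1$, then $b_{g-k-1,1}(C)=(g-k-1)(g-k+1)$.
\end{theorem}

\begin{proof}
Let $p=g-k-e$ with $e\in\{0,1\}$. The assumptions on $g$ say that $2p\ge g-1$.
By Corollary \ref{sandwich} and Lemma \ref{bott} it is enough to show
$\dim\HH^0(\cK_\bullet)\le p\binom{p+1+e}{p+1}$.

Since $Z$ is smooth, the components of $w$ in a suitable local frame are a
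regular sequence followed by zeros. So the homology sheaves of $\cK_\bullet$
are $\La^i\cN^*\otimes\cV|_Z$, where $\cN=\coker dw$. As $\dim Z\le1$, the
second hypercohomology spectral sequence gives
\[
\dim\HH^0(\cK_\bullet)\le h^0(Z,\cV|_Z)+h^1(Z,\cN^*\otimes\cV|_Z).
\]
For $e=0$ the right hand side is the rank $p$ of $\cV$.

For $e=1$ we have $\cV|_Z=\OO_{\PP^1}(p+1)^{\oplus p}$, so the first summand
is $p(p+2)$. By Lemma \ref{zeros}(b) there is a map
$\OO_{\PP^1}(-k)^{\oplus2}\to\cN^*$ with cokernel of finite length. Hence
$H^1(\cN^*\otimes\cV|_Z)$ is a quotient of
$H^1(\OO_{\PP^1}(p+1-k))^{\oplus2p}$, which is zero because $p\ge k$.
\end{proof}

\begin{corollary}\label{table}
Let $C$ be a general $k$-gonal curve of genus $g\ge2k+1$, and put
$p_0=\min\{\lceil(2g-4)/3\rceil,\ g-k-1\}$. With $\Delta_p$ as in
\eqref{duality} the following holds.
\begin{enumerate}
\item[(a)] For $p_0\le p\le g-2$,
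\[
b_{p,1}=p\binom{g-k+1}{p+1},\qquad b_{p-1,2}=b_{p,1}-\Delta_p.
\]
\item[(b)] For $1\le p\le g-1-p_0$,
\[
b_{p-1,2}=(g-1-p)\binom{g-k+1}{g-p},\qquad b_{p,1}=b_{p-1,2}+\Delta_p.
\]
\end{enumerate}
For $g=2k+1$ and $g=2k+2$ this determines the entire Betti table.
\end{corollary}

\begin{proof}
Combine Theorems \ref{mainthm} and \ref{lasttwo} with Lemma \ref{basic}(b) and
\eqref{duality}.
\end{proof}

\section{Syzygies which do not come from the scroll}\label{extra}

In this section $k\ge4$, and $C$ is a general $k$-gonal curve with
$V=H^0(\omega_C)=H^0(\cE)$. We look for syzygies whose linear forms all vanish
on $a$ fixed divisors of the pencil. Modulo the scroll they are sections of a
vector bundle on $\PP^1$, whose Euler characteristic is given by the relative
canonical resolution. We use the convention $\binom nj=0$ unless
$0\le j\le n$.

\begin{proposition}\label{lower}
Let $p\ge2$, and let $a\ge0$ be an integer with $n:=f-a(k-1)\ge0$. Then
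\[
b_{p,1}(C)-b_{p,1}(X)\ \ge\ \chi_a(p):=\sum_{i=1}^{k-3}\beta_i\binom n{p-i}
\Big(\frac{(i+1)(g-1-ak)}k+2a-p\Big).
\]
\end{proposition}

\begin{proof}
Put $\cI_q=\pi_*(\cI(qH))$ and $J=I_C/I_X=\bigoplus_qH^0(\cI_q)$. Note that
$\cI_q=0$ for $q\le1$. Since $K_{p-1,2}(X)=0$, the long exact Tor sequence of
$0\to J\to S/I_X\to S/I_C\to0$ gives
\begin{equation}\label{quotient}
K_{p,1}(C)/K_{p,1}(X)\cong
\ker\big(\La^{p-1}V\otimes J_2\to\La^{p-2}V\otimes J_3\big).
\end{equation}
Let $W=H^0(\cE(-a))$, and let $\cT$ be the kernel of the Koszul map
\begin{equation}\label{sheafmap}
\La^{p-1}W\otimes\cI_2\to\La^{p-2}W\otimes\cI_3(-a)
\end{equation}
of sheaves on $\PP^1$. Multiplication by a nonzero section of
$\OO_{\PP^1}(a)$ embeds $W$ into $V$, and hence embeds $H^0(\cT)$ into the
right hand side of \eqref{quotient}. It suffices to show
$\chi(\cT)=\chi_a(p)$.

The bundle $\cE(-a)$ is balanced of degree $n\ge0$, hence globally generated.
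This gives an exact sequence
\[
0\to\cM\to W\otimes\OO_{\PP^1}\to\cE(-a)\to0,\qquad
\cM\cong\OO_{\PP^1}(-1)^{\oplus n}.
\]
Filter both sides of \eqref{sheafmap} by the number of factors from $\cM$.
With respect to a local splitting of this sequence, \eqref{sheafmap} is the
direct sum of its graded pieces. Therefore $\cT$ has a filtration with
quotients
\[
\La^{p-i}\cM\otimes
\ker\big(\La^{i-1}\cE\otimes\cI_2\to\La^{i-2}\cE\otimes\cI_3\big)
\otimes\OO_{\PP^1}(-(i-1)a),\qquad i\ge1.
\]
The kernel in the middle is the part of degree $i+1$ of
$\Tor^{\Sym\cE}_{i-1}(\bigoplus_q\cI_q,\OO_{\PP^1})$.

The resolution in Theorem \ref{rcr} has length $k-3$, and $R^j\pi_*$ of all
twists of its terms vanishes for $1\le j\le k-3$. So it stays exact under
$\bigoplus_q\pi_*(-\otimes\OO(qH))$. The result is a graded locally free
resolution of $\bigoplus_q\cI_q$ over $\Sym\cE$ whose differentials have
entries of positive degree. The kernel above is thus $N_i$ for
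$1\le i\le k-3$, and it is zero for $i\ge k-2$. We obtain
\[
\chi(\cT)=\sum_{i=1}^{k-3}\beta_i\binom n{p-i}
\big(\mu_i-(p-i)-(i-1)a+1\big)=\chi_a(p).\qedhere
\]
\end{proof}

To evaluate the sum we set $\beta_i=0$ unless $1\le i\le k-3$. With
Kronecker's delta, we then have for all integers $i$
\begin{equation}\label{betas}
\begin{aligned}
\beta_i&=k\binom{k-2}i-\binom k{i+1}+\delta_{i,-1}+\delta_{i,k-1},\\
\frac{i+1}k\,\beta_i&=(k-2)\binom{k-3}{i-1}-\binom{k-2}{i-1}+\delta_{i,k-1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{closed}
Let $r=n+k-2=g-1-a(k-1)$ and $2\le p\le r$. Then
\[
\chi_a(p)=M\binom rp+(r+a-p)\binom n{p-k+1}-(p-2a)\binom n{p+1},
\]
where
\[
M=2ak-2p-\frac{a(k-2)p}r
+\frac1{r-p+1}\Big(\frac{(p-2a)(r+1)(r+2)}{p+1}-(r-a)p\Big).
\]
\end{lemma}

\begin{proof}
We have $g-1-ak=r-a$. By \eqref{betas} and Vandermonde's identity,
\begin{align*}
\chi_a(p)={}&(r-a)\Big[(k-2)\binom{r-1}{p-1}-\binom r{p-1}
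+\binom n{p-k+1}\Big]\\
&-(p-2a)\Big[k\binom rp-\binom{r+2}{p+1}+\binom n{p+1}+\binom n{p-k+1}\Big].
\end{align*}
It remains to write the four binomial coefficients involving $r$ as multiples
of $\binom rp$.
\end{proof}

\begin{theorem}\label{oddgenus}
Let $g=2p+1$. If $k\ge10$ and $g\ge2k+3$, or if $k\ge8$ and $g=2k+3$, then
$b_{p,1}(C)>b_{p,1}(X)$.
\end{theorem}

\begin{proof}
We take $a=1$ and put $e=g-k-p\ge2$. Then $p=k+e-1$, $r=p+e$ and $n=2e+1$.
Using
\[
\frac{(r+1)(r+2)}{(p+1)(e+1)}=\frac p{e+1}+2+\frac e{p+1},
\]
Lemma \ref{closed} becomes
\begin{gather*}
\chi_1(p)=M\binom{p+e}e+(e+1)\binom{2e+1}e-(p-2)\binom{2e+1}{p+1},\\
M=\frac{(k-2)e}{2e+k-1}-1-\frac{3e}{e+k}.
\end{gather*}
For $e=2$ this is $(k-4)(k-7)/2$, which is positive for $k\ge8$. For $e=3$ it
is $(k^3-3k^2-67k+264)/3$, which is positive for $k\ge10$.

Now let $e\ge4$ and $k\ge10$. The expression $M$ is increasing in $k$, and for
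$k=10$ it equals
\[
\frac{24e-90}{(e+10)(2e+9)}>0.
\]
The sum of the other two terms is nonnegative, because
\[
(p+1)\binom{2e+1}{p+1}=(2e+1)\binom{2e}p\le(2e+1)\binom{2e}e
=(e+1)\binom{2e+1}e.
\]
In all cases $\chi_1(p)>0$, and Proposition \ref{lower} applies.
\end{proof}

To get beyond the middle of the resolution we let $a$ grow with $g$.

\begin{theorem}\label{linearrange}
\begin{enumerate}
\item[(a)] For each $k\ge9$ there is a constant $c_k>1/2$ such that
$b_{p,1}(C)>b_{p,1}(X)$ for all sufficiently large $g$ and all
$1\le p\le c_kg$.
\item[(b)] For each $c<4-2\sqrt3$ there is an integer $k_0$ such that
$b_{p,1}(C)>b_{p,1}(X)$ whenever $k\ge k_0$, $g\ge k_0k$ and $1\le p\le cg$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{basic}(b) it is enough to treat the largest $p$ in each range.

(a) Fix $k$ and a point $(\alpha,c)$ near $(0,1/2)$ with $\alpha\ge0$. Let
$a=\lfloor\alpha g\rfloor$ and $p=\lfloor cg\rfloor$. For $g\to\infty$ the
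quotient of $\chi_a(p)$ by $g\binom np$ converges to
\[
\Phi(\alpha,c)=\sum_i\beta_i\Big(\frac c{1-(k-1)\alpha-c}\Big)^i
\Big(\frac{i+1}k-(i-1)\alpha-c\Big).
\]
The rank $\beta_i$ is an even function of $j=i+1-k/2$, so $\Phi(0,1/2)=0$.
From \eqref{betas} we get
\[
\sum_i\beta_i=(k-4)2^{k-2}+2,\qquad
\sum_i\beta_ij^2=k(k-6)2^{k-4}+\frac{k^2}2.
\]
It follows that
\begin{align*}
\frac{\partial\Phi}{\partial\alpha}(0,1/2)
&=\frac{2(k-1)}k\sum_i\beta_ij^2-\frac{k-4}2\sum_i\beta_i\\
&=(k-10)2^{k-3}+k^2-2k+4.
\end{align*}
This equals $3$ for $k=9$ and is positive for $k\ge10$. Thus
$\Phi(\alpha,1/2)>0$ for some small $\alpha>0$. By continuity
$\Phi(\alpha,c_k)>0$ for some $c_k>1/2$, and Proposition \ref{lower} applies.

(b) We may assume $c\ge1/2$. Put $y=2-\sqrt3$, $a=\lfloor yg/k\rfloor$ and
$p=\lfloor cg\rfloor$. It suffices to show that $\chi_a(p)$ is eventually
positive along every sequence with $k\to\infty$ and $g/k\to\infty$. Along such
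a sequence
\[
\frac{ak}g\to y,\qquad\frac ag\to0,\qquad\frac pg\to c,\qquad
\frac ng,\ \frac rg\to1-y>c.
\]
Hence the number $M$ in Lemma \ref{closed} satisfies
\[
\frac Mg\ \to\ 2y-2c-\frac{cy}{1-y}+(1-y)=1+y-c\,\frac{2-y}{1-y}.
\]
This limit is positive, since $(1-y^2)/(2-y)=4-2\sqrt3>c$. The second term of
$\chi_a(p)$ in Lemma \ref{closed} is nonnegative. The third term is
$o\big(g\binom rp\big)$, because
\[
\binom n{p+1}\le\Big(1-\frac{p+1}r\Big)^{k-2}\binom r{p+1}
\le2^{2-k}\binom rp.
\]
So $\chi_a(p)>0$ eventually.
\end{proof}

\begin{remark}
The smallest case of Theorem \ref{oddgenus} is $(g,k)=(19,8)$ with $p=9$. Here
$n=5$, and only $N_4$ and $N_5$ contribute. Their ranks are $64$ and $20$, and
\[
\chi_1(9)=20\cdot5\cdot\tfrac12-64\cdot\tfrac34=2.
\]
The linear strand of a general $8$-gonal curve of genus $19$ therefore ends
with $b_{9,1}\ge596$, $b_{10,1}=120$ and $b_{11,1}=11$. The corresponding
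numbers for the scroll are $594$, $120$ and $11$.
\end{remark}

\begin{remark}
The derivative in the proof of Theorem \ref{linearrange}(a) is negative for
$5\le k\le8$. For $k=5$, Bopp \cite{Bop15} uses the Pfaffian structure of the
relative canonical resolution to find additional syzygies up to
$p\approx8g/15$. For $k=6$ and $k=7$ we do not know whether \eqref{ineq} is an
equality for all $p\ge(g-1)/2$.
\end{remark}

\end{document}
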